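\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Twisted Alexander polynomials and finite simple groups]{Vanishing of twisted Alexander polynomials for finite simple groups and in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Vidussi proved that for every nonfibered class on a 3--manifold some finite quotient of the fundamental group has zero twisted Alexander polynomial. We show that the quotient can be any finite simple group of sufficiently large rank, and that a single epimorphism onto it makes the polynomials of all its nontrivial complex representations vanish. We also determine exactly when a multivariable twisted Alexander polynomial can vanish. Here the criterion is no longer fiberedness: we construct a hyperbolic 3--manifold which does not fiber and for which no finite quotient works for all classes at once.
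\end{abstract}
\maketitle

\section{Introduction and main results}

Let $N$ be a compact, connected, orientable 3--manifold whose boundary is a possibly empty union of tori, and let $\phi\in H^1(N;\Z)=\Hom(\pi_1(N),\Z)$ be nonzero. As in \cite{FV13} we call $(N,\phi)$ a \emph{3--manifold pair}. The class $\phi$ is \emph{fibered} if it is induced by a fibration $N\to S^1$.

Each representation $\rho$ of $\pi_1(N)$ has a twisted Alexander polynomial $\Delta^\rho_{N,\phi}$, see Section~\ref{sec:def}. If $\alpha$ is a homomorphism to a finite group, then $\Delta^\alpha_{N,\phi}$ denotes the polynomial of the regular representation. These polynomials detect fibered classes \cite{FV11}, and for a fibered class none of them is zero. Using separability results of Agol and Wise, Friedl and Vidussi proved the following converse \cite{FV13}.

\begin{theorem}[Friedl--Vidussi]\label{thm:fv}
If $(N,\phi)$ is a 3--manifold pair and $\phi$ is not fibered, then $\Delta^\alpha_{N,\phi}=0$ for some epimorphism $\alpha$ from $\pi_1(N)$ onto some finite group $G$.
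\end{theorem}

This theorem does not say which groups $G$ occur, nor which irreducible representations of $G$ cause the vanishing. Ishikawa, Morifuji and Suzuki studied both questions for knots. They showed that a finite group occurs for \emph{some} knot if and only if it is normally generated by one element and its commutator subgroup is not a $p$--group \cite[Theorem~1.5]{IMS23}. They also showed that each faithful irreducible representation of such a group has zero polynomial for \emph{some} knot \cite{IMS26}. In these results the knot is constructed to fit the group. In our main theorem the pair $(N,\phi)$ is arbitrary.

The \emph{rank} of a finite simple group is $m$ for the alternating group $\Alt(m)$, the rank of the $BN$--pair for a group of Lie type, and zero otherwise. (The exceptional isomorphisms between small groups play no role.) A representation is \emph{nontrivial} if some element acts nontrivially.

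\begin{theorem}\label{thm:main}
Let $(N,\phi)$ be a 3--manifold pair such that $\phi$ is not fibered. Then there is an integer $r$ with the following property. For every finite simple group $G$ of rank at least $r$ there is an epimorphism $\alpha\colon\pi_1(N)\to G$ such that
\[ \Delta^{\rho\circ\alpha}_{N,\phi}=0\quad\text{for every nontrivial complex representation $\rho$ of $G$.}\]
In particular $\Delta^\alpha_{N,\phi}=0$.
\end{theorem}

The trivial representation must be excluded, as it gives the ordinary Alexander polynomial. We will see in Section~\ref{sec:apps} that $r$ has to depend on $N$, and that large rank cannot be replaced by large order.

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:fv} and the next result, which holds for all finitely presented groups and in any number of variables.

\begin{theorem}\label{thm:groups}
Let $\pi$ be a finitely presented group and let $\psi\colon\pi\to\Z^k$, $k\geq1$, be an epimorphism. Suppose that $\Delta^\beta_{\pi,\psi}=0$ for some homomorphism $\beta$ to a finite group. Then for every finite simple group $G$ of sufficiently large rank there is an epimorphism $\alpha\colon\pi\to G$ such that $\Delta^{\rho\circ\alpha}_{\pi,\psi}=0$ for every nontrivial complex representation $\rho$ of $G$.
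\end{theorem}

The idea of the proof is to splice a finite cover into an infinite cyclic cover. This gives an action of $\pi$ in which $\Ker(\psi)$ acts by permutations of finite support. We modify the action until it is primitive, and from it we obtain an epimorphism onto the virtually free group
\[ \Gamma_n=\Alt(n)*_{\Alt(n-3)}\big(\Alt(n-3)\times\langle z\rangle\big),\qquad \langle z\rangle\cong\Z,\]
for some $n\geq6$. Every simple group of rank at least $n^2$ turns out to be a quotient of $\Gamma_n$.

The quotient in Theorem~\ref{thm:fv} depends on $\phi$. It is natural to ask when one quotient serves a whole subspace of classes or, equivalently, when a multivariable twisted Alexander polynomial vanishes. We give a complete answer. Recall that a group is \emph{locally free} if all its finitely generated subgroups are free.

\begin{theorem}\label{thm:multi}
Let $N$ be a 3--manifold, let $\psi\colon\pi_1(N)\to\Z^k$ be an epimorphism with $k\geq2$, and let $N_\psi$ be the corresponding cover. The following conditions are equivalent:
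\begin{enumerate}
\item $N$ is reducible or $\Ker(\psi)$ is not locally free;
\item $N$ is reducible or $N_\psi$ contains a closed incompressible surface;
\item $\Delta^\alpha_{N,\psi}=0$ for some epimorphism $\alpha$ onto a finite group;
\item there is an epimorphism $\alpha$ onto a finite group such that $\Delta^\alpha_{N,\phi}=0$ for all nonzero $\phi\in H^1(N;\Z)$ which factor through $\psi$;
\item for every finite simple group $G$ of sufficiently large rank there is an epimorphism $\alpha\colon\pi_1(N)\to G$ such that $\Delta^{\rho\circ\alpha}_{N,\psi}=0$ for every nontrivial complex representation $\rho$ of $G$.
\end{enumerate}
\end{theorem}

These conditions imply that no fibered class factors through $\psi$. Theorem~\ref{thm:fv} suggests that the converse should hold, but it fails.

\begin{theorem}\label{thm:example}
There is a hyperbolic 3--manifold $N$ with two cusps and $b_1(N)=2$ which does not fiber over $S^1$, such that $\Delta^\alpha_{N,\psi}\neq0$ for every homomorphism $\alpha$ to a finite group. Here $\psi\colon\pi_1(N)\to\Z^2$ is the maximal free abelian quotient.
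\end{theorem}

\begin{remark}
\begin{enumerate}
\item Howie \cite{Ho98} showed that a finitely presented group with a vanishing Alexander polynomial has a finite index subgroup which maps onto a nonabelian free group. Theorem~\ref{thm:groups} is in the same spirit, but it gives quotients of the group itself.
\item Joining coset diagrams in order to produce alternating quotients is a method of Higman; see Everitt \cite{Ev00} for Fuchsian groups. For simple quotients of large rank of free products of finite groups see King \cite{Ki18}.
\item Multivariable twisted polynomials were recently used by Liu and Suciu \cite{LS26}, who recover the fibered faces of the Thurston norm ball by applying Theorem~\ref{thm:fv} to one class at a time.
\end{enumerate}
\end{remark}

\subsection*{Convention} Apart from infinite covers and pieces of decompositions, 3--manifolds are as in the first paragraph. Representations are complex and finite dimensional. A closed incompressible surface is connected, orientable, embedded in the interior, $\pi_1$--injective and not a sphere; it may be boundary parallel. We refer to \cite{AFW15} for standard facts about 3--manifolds, including the Poincar\'e conjecture and residual finiteness.

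\section{Preliminaries on twisted Alexander polynomials}\label{sec:def}

Let $X$ be a finite connected CW complex with fundamental group $\pi$, and let $\psi\colon\pi\to H$ be an epimorphism onto a nontrivial free abelian group. We write $K=\Ker(\psi)$ and we denote the corresponding cover by $X_\psi$. Let $\rho\colon\pi\to\GL(W)$ be a representation with finite image. Then $\pi$ acts diagonally on $W[H]=W\otimes\C[H]$, and the \emph{twisted Alexander polynomial} $\Delta^\rho_{X,\psi}=\Delta^\rho_{\pi,\psi}$ is the order of the $\C[H]$--module $H_1(X;W[H])$. It is zero exactly when this module has positive rank.

For a homomorphism $\alpha\colon\pi\to G$ to a finite group we take $W=\C[G]$. Using $\Z[G]$ instead, as in \cite{FV13}, does not affect vanishing. For $H=\Z=\langle t\rangle$, replacing $\psi$ by a nonzero multiple $m\psi$ replaces $t$ by $t^m$. So it is no restriction to consider only epimorphisms.

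We use $W$ also for the local system on $X_\psi$ defined by $\rho$. The following lemma is a variant of the lifting criterion of \cite{IMS23}.

\begin{lemma}\label{lem:compact}
We have $\Delta^\rho_{X,\psi}=0$ if and only if the natural map $H^1_c(X_\psi;W)\to H^1(X_\psi;W)$ is nonzero.
\end{lemma}

\begin{proof}
Since $\rho$ preserves a Hermitian inner product, the coboundary matrices of $C^*(X;W[H])$ are the conjugate transposes of the boundary matrices of $C_*(X;W[H])$, where conjugation inverts the elements of $H$. So $H_1(X;W[H])$ and $H^1(X;W[H])$ have the same rank. Put $K'=K\cap\Ker(\rho)$ and consider the inflation--restriction sequence
\[0\to H^1(\pi/K';W[H])\to H^1(\pi;W[H])\xrightarrow{\ \mathrm{res}\ }\Hom(K',W[H]).\]
The last module is torsion--free. Any $g\in\Ker(\rho)\setminus K$ is central in $\pi/K'$ and acts on $W[H]$ as multiplication by $\psi(g)$, so $\psi(g)-1$ annihilates the first module. Hence $\Delta^\rho_{X,\psi}=0$ if and only if $\mathrm{res}\neq0$. As $\mathrm{res}$ is $\C[H]$--linear, this holds if and only if its composition with the map $W[H]\to W$, which takes the coefficient of the identity, is nonzero. Under the identification $H^1(\pi;W[H])=H^1_c(X_\psi;W)$ this composition is
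\[H^1_c(X_\psi;W)\to H^1(X_\psi;W)=H^1(K;W)\to H^1(K';W).\]
The last map is injective because $K'$ has finite index in $K$.
\end{proof}

The next lemma is our source of vanishing polynomials. For one variable and the regular representation see \cite{FV08,SW09}. A superscript denotes the subspace of invariant vectors.

\begin{lemma}\label{lem:criterion}
Suppose that $X_\psi=P\cup E$, where $P$ and $E$ are connected subcomplexes for some locally finite cell structure, $F=P\cap E$ is compact and connected, and $E$ contains a deck translate of every compact subset of $X_\psi$. If $W^{\pi_1(F)}\neq W^{\pi_1(P)}$, then $\Delta^\rho_{X,\psi}=0$.
\end{lemma}

\begin{proof}
The fundamental group of some compact connected subcomplex maps onto the finite group $\rho(K)$. The image for a translate of this subcomplex has the same order, and therefore $\rho(\pi_1(E))=\rho(K)$. It follows that $W^{\pi_1(E)}\subset W^{\pi_1(P)}\subsetneq W^{\pi_1(F)}$. Thus the last map in the Mayer--Vietoris sequence
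\[H^0(P;W)\oplus H^0(E;W)\to H^0(F;W)\to H^1(X_\psi;W)\]
is nonzero. The classes in its image are represented by cocycles supported on the finitely many edges which meet $F$, so Lemma~\ref{lem:compact} applies.
\end{proof}

\section{Twisted Alexander polynomials and permutation actions}\label{sec:actions}

Throughout this section $\pi$ is a finitely presented group. Given an epimorphism $\phi\colon\pi\to\Z$ and an element $t$ with $\phi(t)=1$, we call a transitive action of $\pi$ on a set $\Omega$ \emph{admissible} if
\begin{enumerate}
\item[(a)] each element of $\Ker(\phi)$ has finite support,
\item[(b)] $t$ has finitely many orbits, and at least one of them is infinite,
\item[(c)] some element outside $\Ker(\phi)$ has a fixed point.
\end{enumerate}
The \emph{width} of the action is the number of infinite orbits of $t$. Its \emph{period} is the integer $d\geq1$ such that $\phi$ maps the point stabilizers onto $d\Z$. An action \emph{separates} an element $w$ from a subgroup $A$ if some point is fixed by $A$ and moved by $w$.

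\begin{proposition}\label{prop:splice}
Let $\psi\colon\pi\to\Z^k$, $k\geq 1$, be an epimorphism, and suppose that $\Delta^\beta_{\pi,\psi}=0$ for a homomorphism $\beta\colon\pi\to Q$ to a finite group. Then there are a finitely generated subgroup $A\subset\Ker(\psi)$ and an element $w\in\Ker(\psi)$ with the following properties.
\begin{enumerate}
\item If a representation $\rho$ of $\pi$ with finite image has a vector which is fixed by $A$ and not by $w$, then $\Delta^\rho_{\pi,\psi}=0$.
\item For some epimorphism $\phi\colon\pi\to\Z$ factoring through $\psi$ and some $t$ with $\phi(t)=1$, there is an admissible action which separates $w$ from $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$. Choose a finite presentation of $\pi$ with generators $x_1,\dots,x_q$ such that $\psi(x_i)=e_i$ for $i\leq k$ and $\psi(x_i)=0$ for $i>k$. Let $X$ be the presentation complex and let $\ell\geq1$ bound the lengths of the relators. The 1--skeleton of $X_\psi$ is the standard grid on $\Z^k$ with some loops attached. For $h\in\Z^k$ put
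\[\nu(h)=\max_i|h_i|\quad\text{if }k\geq2,\qquad\qquad \nu(h)=h\quad\text{if }k=1.\]
For an interval $I$ let $X_I\subset X_\psi$ consist of the cells all of whose vertices satisfy $\nu(h)\in I$.

By Lemma~\ref{lem:compact} and its proof there are a finitely supported 1--cocycle $c$ on $X_\psi$ with coefficients in $\C[Q]$ and an edge loop $\gamma$ with trivial monodromy in $Q$ such that $c(\gamma)\neq0$. Every finitely supported cocycle is a linear combination of integral ones, so we can take $c$ to have coefficients in $\Z[Q]$. Reducing modulo a large prime $p$, we can then take it to have coefficients in $\F_p[Q]$.

Choose an integer $a\geq1$ such that $\gamma$ and $\supp(c)$ lie in $X_{(-\infty,a)}$, and put
\[P=X_{(-\infty,a+2\ell]},\qquad E=X_{[a,\infty)},\qquad F=X_{[a,a+2\ell]},\qquad Z=X_{(-\infty,a+\ell]}.\]
These complexes are connected, $F=P\cap E$ is finite, $P\cup E=X_\psi$, and $E$ contains a translate of every compact set. We take $y=(a+\ell)e_k\in F\cap Z$ as base point. Let $A$ be the image of $\pi_1(F,y)$ in $\pi$. Join $\gamma$ to $y$ by a path in $Z$, and let $w$ be the class of the resulting loop $\gamma'$. Then (1) follows from Lemma~\ref{lem:criterion}.

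To prove (2) we first embed $F$ in two covers of $X$. For a large integer $M$ put $\lambda(h)=\sum_i M^{i-1}h_i$, $\phi=\lambda\circ\psi$ and $t=x_1$. The projection restricts to an embedding $f_0\colon F\to X_\phi$.

Next choose $m$ such that the finite complex $C=F\cup\gamma'\cup\supp(c)$ embeds in $Y_0=X_\psi/m\Z^k$. The sum of the $m\Z^k$--translates of $c$ descends to a cocycle on $Y_0$ which agrees with $c$ on $C$. It defines a crossed homomorphism $\pi_1(Y_0,y)\to\F_p[Q]$. The zero set of this map is a subgroup of finite index which contains $A$ but not $w$. Let $Y\to Y_0$ be the corresponding finite cover, with base point $\omega$. Then $F$ lifts to an embedding $f_1\colon F\to Y$ with $f_1(y)=\omega$, whereas the lift of $\gamma'$ at $\omega$ is not closed.

Call an edge of $X_\psi$ \emph{crossing} if exactly one of its endpoints is in $Z$. All crossing edges lie in $F$, and so do all 2--cells whose boundaries contain a crossing edge. We modify the 1--skeleton of $X_\phi\sqcup Y$ by interchanging the terminal vertices of $f_0(e)$ and $f_1(e)$ for each crossing edge $e$. The new graph is again a cover of the 1--skeleton of $X$. If $\sigma$ is an edge loop in $F$, then the path in the new graph with the same label as $\sigma$ and the same initial point as $f_i(\sigma)$ switches between $f_0(\sigma)$ and $f_1(\sigma)$ at each crossing edge. It is closed, because $\sigma$ traverses crossing edges an even number of times. Now a lift of a relator to $X_\phi\sqcup Y$ either contains no modified edge or has the form $f_i(\sigma)$, where $\sigma$ bounds a 2--cell of $F$. Hence all lifts of relators to the new graph are closed, and path lifting defines an action of $\pi$ on its vertices.

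Let $\Omega$ be the orbit of $\omega$. We have just seen that $A$ fixes $\omega$. The loop $\gamma'$ has no crossing edge and $C$ embeds in $Y_0$, so the lift of $\gamma'$ at $\omega$ has not been modified. Hence $w$ moves $\omega$.

The set $\Omega$ is infinite. Indeed, the edge labeled $x_k$ now leads from $\omega$ to $f_0(y+e_k)$. A crossing edge labeled $x_k$ starts at a vertex $h\in F$ with $h_k\leq a+\ell$, and $\lambda(h)<\lambda(y+e_k)$ since $M$ is large. So the ray in $X_\phi$ which starts at $f_0(y+e_k)$ and reads $x_kx_k\cdots$ contains no modified edge.

Each element of $\pi$ acts on all but finitely many vertices as it does in $X_\phi$. This gives (a). It also shows that $t$ has finitely many orbits, exactly one of which is infinite, and this gives (b). If $t$ has a finite orbit in $\Omega$, then (c) holds for a power of $t$. Otherwise $t$ is transitive on $\Omega$, so $w\omega=t^i\omega$ for some $i\neq0$, and (c) holds for $t^{-i}w$.
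\end{proof}

We now fix $\phi$ and $t$. Suppose that $b_1,\dots,b_q\in\Ker(\phi)$ together with $t$ generate $\pi$. We write
\[b_{ij}=t^jb_it^{-j},\qquad B_l=\langle\, b_{ij}: 1\leq i\leq q,\ |j|\leq l\,\rangle.\]
The union of the groups $B_l$ is $\Ker(\phi)$. The following lemma is the HNN decomposition of Bieri and Strebel \cite{BS78}.

\begin{lemma}\label{lem:hnn}
For all sufficiently large $l$ the following holds. Let $\theta\colon B_l\to\Gamma$ be a homomorphism and let $\tau\in\Gamma$ satisfy $\tau\theta(b_{ij})\tau^{-1}=\theta(b_{i,j+1})$ for all $i$ and all $-l\leq j<l$. Then $\theta$ extends to a homomorphism $\pi\to\Gamma$ which sends $t$ to $\tau$.
\end{lemma}

\begin{proof}
The group $\pi$ has a finite presentation on the generators $t,b_1,\dots,b_q$. Each relator has exponent sum zero in $t$, so for large $l$ it is freely equal to a word in the $b_{ij}$ with $|j|\leq l$. The assignment $t\mapsto\tau$, $b_i\mapsto\theta(b_i)$ sends these $b_{ij}$ to $\theta(b_{ij})$, and hence it kills the relators.
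\end{proof}

Recall that a transitive action is \emph{primitive} if its only invariant partitions are the partition with one block and the partition into points.

\begin{lemma}\label{lem:primitive}
Let $A\subset\Ker(\phi)$ be a finitely generated subgroup and let $w\in\Ker(\phi)$. Suppose that an admissible action of width $s$ and period $d$ separates $w$ from $A$. Let $e\geq2$ be coprime to $d$. Then $w$ is separated from $A$ by a primitive admissible action of width $es-1$ and period one. If $e$ is even, then in the new action $\Ker(\phi)$ acts by even permutations.
\end{lemma}

\begin{proof}
Let $\Omega$ be the given $\pi$--set and let $\pi$ act on $\Z/e$ through $\phi$. The diagonal action on $\Omega'=\Omega\times\Z/e$ is transitive since $d$ and $e$ are coprime. It is admissible of width $es$ and period $de$, and it separates $w$ from $A$. If $e$ is even, then $\Ker(\phi)$ acts on $\Omega'$ by even permutations.

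Choose $\omega'\in\Omega'$ and $b\in\Ker(\phi)$ with $bt^{de}\omega'=\omega'$. Take $l$ so large that Lemma~\ref{lem:hnn} holds and $B_l$ contains $A$, $w$ and $b$. Let $U$ be the finite set consisting of the support of $B_l$ and the points $\omega',t\omega',\dots,t^{de}\omega'$. Pick an infinite orbit $O$ of $t$. Choose a prime $p$ which exceeds $de$, $es$ and the lengths of the finite orbits of $t$, and which is so large that $O\cap U$ lies in a set of the form $O_0=\{x,tx,\dots,t^{p-1}x\}\subset O$.

We close up $O$ to a cycle of length $p$. That is, we put $\Omega''=(\Omega'\setminus O)\cup O_0$ and we let $\tau$ be the permutation of $\Omega''$ which sends $t^{p-1}x$ to $x$ and agrees with $t$ elsewhere. The group $B_l$ still acts on $\Omega''$. For $-l\leq j<l$ the support of $b_{ij}$ lies in $U\cap t^{-1}U$, where $\tau$ and $t$ agree. By Lemma~\ref{lem:hnn} the action of $B_l$ extends to an action of $\pi$ on $\Omega''$ in which $t$ acts as $\tau$.

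This action separates $w$ from $A$. It is transitive, because the $b_i$ link the orbits of $\tau$ in the same way as they linked those of $t$. The group $\Ker(\phi)$ is normally generated by the $b_i$, so it acts by permutations of finite support, which are even if $e$ is even. Both $t^p$ and $bt^{de}$ have fixed points. So the action is admissible of width $es-1$ and period one. In particular $\Ker(\phi)$ is transitive.

Consider an invariant partition of $\Omega''$. All blocks have the same cardinality. If they are infinite, then $\Ker(\phi)$ preserves each of them, so there is only one block. Suppose that they are finite. A block which is invariant under a nonzero power of $\tau$ meets no infinite orbit of $\tau$. Hence a block which does meet an infinite orbit meets no finite orbit, and it meets each infinite orbit at most once. So all blocks have fewer than $p$ elements. The block $D$ containing $x$ is therefore not $\tau$--invariant, and its stabilizer in $\langle\tau\rangle$ is $\langle\tau^p\rangle$. It follows that $D\cap O_0=\{x\}$, and that each point of $D$ has a finite orbit of length divisible by $p$. The only such orbit is $O_0$, so $D=\{x\}$.
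\end{proof}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:groups}}\label{sec:proof}

We will need two results from group theory. For the first see \cite[Theorem~3.3D]{DM96}; the second is proved in \cite{GK00}.

\begin{theorem}[Jordan--Wielandt]\label{thm:jw}
If a primitive group of permutations of an infinite set contains a nontrivial element of finite support, then it contains every even permutation of finite support.
\end{theorem}

\begin{theorem}[Guralnick--Kantor]\label{thm:gk}
Every nontrivial element of a finite simple group belongs to a generating pair.
\end{theorem}

We begin by constructing the epimorphism onto $\Gamma_n$. Recall that $\Gamma_n$ is generated by $\Alt(n)$ and an element $z$, subject only to the relations that $z$ commutes with $\Alt(n-3)$.

\begin{proposition}\label{prop:gamma}
Let $\pi,\psi,A,w$ be as in Proposition~\ref{prop:splice}. Then there are $n\geq6$ and an epimorphism $\eta\colon\pi\to\Gamma_n$ which maps $A$ and $w$ into $\Alt(n)$, such that some point of $\{1,\dots,n\}$ is fixed by $\eta(A)$ and moved by $\eta(w)$.
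\end{proposition}

\begin{proof}
Start with the action of Proposition~\ref{prop:splice}, and let $d$ be its period. Apply Lemma~\ref{lem:primitive} twice, first with $e=d+1$ and then with $e=4$. We obtain a primitive admissible action on a set $\Omega$, of width at least three, which separates $w$ from $A$ and in which $\Ker(\phi)$ acts by even permutations. Elements outside $\Ker(\phi)$ have infinite support. So by Theorem~\ref{thm:jw} the image of $\Ker(\phi)$ is the group of all even permutations of finite support.

Choose $b_1,\dots,b_q$ as in Section~\ref{sec:actions}. Let $U_0\subset\Omega$ consist of all finite orbits of $t$ and of a finite string of consecutive points in each infinite orbit. We take the strings of length at least two, and so long that $U_0$ contains the supports of the $b_i$. After adding finitely many elements to the list $b_1,\dots,b_q$, we can assume that $B_0$ acts as $\Alt(U_0)$. The alternating groups of two intersecting finite sets, each with at least three elements, generate the alternating group of the union. Hence $B_l$ acts as $\Alt(U)$, where $U=\bigcup_{|j|\leq l}t^jU_0$. Fix $l$ so large that Lemma~\ref{lem:hnn} holds and $B_l$ contains $A$ and $w$.

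The set $U^-=U\cap t^{-1}U$ omits one point of $U$ from each infinite orbit of $t$. So we can write $U=\{1,\dots,n\}$ with $U^-\subset\{1,\dots,n-3\}$, and we can find $\sigma\in\Alt(n)$ which agrees with $t$ on $U^-$. Let $\theta\colon B_l\to\Alt(n)\subset\Gamma_n$ be given by the action and put $\tau=\sigma z$. For $-l\leq j<l$ the permutation $\theta(b_{ij})$ is supported in $U^-$, and therefore
\[\tau\theta(b_{ij})\tau^{-1}=\sigma\theta(b_{ij})\sigma^{-1}=\theta(b_{i,j+1}).\]
By Lemma~\ref{lem:hnn}, $\theta$ extends to a homomorphism $\eta\colon\pi\to\Gamma_n$ with $\eta(t)=\sigma z$. Its image contains $\Alt(n)$ and $\sigma z$, so it is onto.
\end{proof}

\begin{proposition}\label{prop:simple}
Let $n\geq6$ and let $G$ be a finite simple group of rank at least $n^2$. Then there is an epimorphism $\Gamma_n\to G$ whose restriction to $\Alt(n)$ extends to an embedding $\Alt(m)\to G$ for some $m\geq n^2$.
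\end{proposition}

\begin{proof}
The group $G$ is alternating or classical. We first find a group $\widetilde G$ with $\widetilde G/Z(\widetilde G)=G$, a subgroup $\Alt(m)\subset\widetilde G$ with $m\geq n^2$, and a perfect subgroup $G_0\subset\widetilde G$ which is simple modulo its center, such that
\begin{enumerate}
\item[(i)] $G_0$ centralizes $\Alt(n-3)$ and contains $\Alt(\{n-2,\dots,m\})$,
\item[(ii)] $\Alt(m)$ and $G_0$ generate $\widetilde G$.
\end{enumerate}
If $G=\Alt(m)$, take $\widetilde G=G$ and $G_0=\Alt(\{n-2,\dots,m\})$.

Otherwise let $\widetilde G$ be the appropriate group $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$. (We regard odd dimensional orthogonal groups in characteristic two as symplectic groups.) Write $V=V_1\oplus\dots\oplus V_m\oplus V_0$. In the linear case $V_1,\dots,V_m$ are lines and $V_0=0$. In the other cases the sum is orthogonal, $V_1,\dots,V_m$ are hyperbolic planes and $V_0$ is anisotropic. In all cases $m$ is at least the rank of $G$. Let $\Alt(m)$ permute standard bases of $V_1,\dots,V_m$ and act trivially on $V_0$. Being perfect, it lies in $\widetilde G$. Let $G_0$ be the group of the same type as $\widetilde G$ on $V_{n-2}\oplus\dots\oplus V_m\oplus V_0$, acting trivially on the other summands. Then (i) holds. The group $\widetilde G$ is generated by its root subgroups with respect to this decomposition (see \cite[Sections~11.3 and~14.5]{Ca72}). Each of them involves at most two of $V_1,\dots,V_m$, possibly together with $V_0$, and so it is conjugate under $\Alt(m)$ to a root subgroup of $G_0$. This gives (ii).

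The 3--cycle $c=(n-2,\,n-1,\,n)$ lies in $\Alt(n)$ and is a noncentral element of $G_0$. By Theorem~\ref{thm:gk} there is $z_0\in G_0$ with $\langle c,z_0\rangle Z(G_0)=G_0$. Taking commutator subgroups gives $\langle c,z_0\rangle=G_0$. By (i) there is a homomorphism $\Gamma_n\to\widetilde G$ which is the inclusion on $\Alt(n)$ and sends $z$ to $z_0$. Its image contains $\Alt(n)$ and $G_0$. Hence it contains $\Alt(m)$ by (i), and it equals $\widetilde G$ by (ii). Finally, $\Alt(m)$ has trivial center, so it embeds in $G$.
\end{proof}

The \emph{standard representation} of $\Alt(n)$ is the quotient of the permutation representation $\C^n$ by the constant vectors. For $n\geq4$ it is irreducible.

\begin{lemma}\label{lem:branching}
Let $n\geq6$ and $m\geq n^2$. The restriction to $\Alt(n)$ of any nontrivial representation $W$ of $\Alt(m)$ contains the standard representation.
\end{lemma}

\begin{proof}
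We use the representation theory of symmetric groups, see \cite[Lectures~4 and~5]{FH91}. We can assume that $W$ is irreducible. Then it occurs in the restriction of an irreducible representation $S^\lambda$ of the symmetric group, where the Young diagram $\lambda$ is neither a single row nor a single column. Transposing $\lambda$ does not change this restriction. Since $m\geq n^2$, we can thus assume that the first row has length at least $n$. Then $\lambda$ contains the diagram $(n-1,1)$, and by the branching rule $S^\lambda$ contains the standard representation of $\Alt(n)$. The restriction of $S^\lambda$ to $\Alt(m)$ is either $W$ or the sum of $W$ and its conjugate by the transposition $(m-1,\,m)$. This transposition centralizes $\Alt(n)$, so in the second case the two summands have isomorphic restrictions to $\Alt(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Take $A$ and $w$ from Proposition~\ref{prop:splice} and $\eta\colon\pi\to\Gamma_n$ from Proposition~\ref{prop:gamma}. Let $G$ be a finite simple group of rank at least $n^2$, and let $\alpha$ be the composition of $\eta$ with the epimorphism of Proposition~\ref{prop:simple}. A nontrivial representation $\rho$ of $G$ is faithful, so by Lemma~\ref{lem:branching} it contains the standard representation of $\Alt(n)$. A point fixed by $\eta(A)$ and moved by $\eta(w)$ gives a vector in the standard representation with the same property. Proposition~\ref{prop:splice}(1) now shows that $\Delta^{\rho\circ\alpha}_{\pi,\psi}=0$.
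\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We can assume that $\phi$ is onto. By Theorem~\ref{thm:fv}, Theorem~\ref{thm:groups} applies to $\pi=\pi_1(N)$ and $\psi=\phi$.
\end{proof}

\section{Applications and sharpness}\label{sec:apps}

The first part of the following corollary makes no reference to Alexander polynomials.

\begin{corollary}
Let $N$ be a 3--manifold which has a nonzero nonfibered class $\phi$, for example the exterior of a nonfibered knot or a hyperbolic 3--manifold with $b_1(N)\geq2$.
\begin{enumerate}
\item Every finite simple group of sufficiently large rank is a quotient of $\pi_1(N)$.
\item For every sufficiently large $m$ there is a connected $m$--fold cover of $N$ on which the pullback of $\phi$ has zero ordinary Alexander polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
If $N$ is hyperbolic and $b_1(N)\geq2$, then a class on the ray through a vertex of the Thurston norm ball is not fibered \cite{Th86}. Part (1) is contained in Theorem~\ref{thm:main}. For (2) take $G=\Alt(m)$, let $\rho$ be the permutation representation on $\C^m$, and apply Shapiro's lemma.
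\end{proof}

We now show that the hypothesis on the rank in Theorem~\ref{thm:main} is needed. The dependence of $r$ on $N$ also follows from \cite[Theorem~1.2]{IMS23}.

\begin{proposition}
For every $r\geq1$ there is a 3--manifold pair $(N,\phi)$ such that $\phi$ is not fibered and infinitely many finite simple groups of rank $r$ are not quotients of $\pi_1(N)$.
\end{proposition}

\begin{proof}
Choose a prime $p>r+2$. Let $N$ be the closed Seifert fibered space over the torus, with one exceptional fiber, whose group is
\[\pi=\langle a,b,h\mid h\text{ is central},\ [a,b]^p=h\rangle,\]
and let $\phi$ be any nonzero class. Then $h$ is a nontrivial central element of $\Ker(\phi)$. If $\phi$ were fibered, the fiber would consist of tori and $\pi$ would be solvable. This is impossible, as $\pi/\langle h\rangle$ is a cocompact Fuchsian group.

In a nonabelian simple quotient of $\pi$ the element $h$ is trivial and $[a,b]$ has order $p$. By Dirichlet's theorem there are infinitely many primes $q$ which are primitive roots modulo $p$. For these the order of $\mathrm{PSL}(r+1,q)$ is prime to $p$.
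\end{proof}

\begin{remark}
We give no estimate for $r$ in terms of the complexity of $N$. We also do not know whether for each $r$ there is a nonfibered pair for which \emph{no} simple group of rank at most $r$ gives a vanishing polynomial.
\end{remark}

\section{Twisted Alexander polynomials in several variables}\label{sec:multi}

\subsection{Preliminaries}

Let $N$ be a 3--manifold, let $\psi\colon\pi_1(N)\to H$ be an epimorphism onto a nontrivial free abelian group, and let $\alpha\colon\pi_1(N)\to G$ be a homomorphism to a finite group. Then $H_*(N;\C[G][H])$ is the homology of finitely many copies of the noncompact cover with group $\Ker(\alpha)\cap\Ker(\psi)$. So it has rank zero in degrees $0$ and $3$. Since $\chi(N)=0$, we obtain
\begin{equation}\label{eq:h2}
\Delta^\alpha_{N,\psi}=0\quad\Longleftrightarrow\quad H_2(N;\C[G][H])\text{ has positive rank over }\C[H].
\end{equation}

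A subgroup is \emph{separable} if it is an intersection of subgroups of finite index. We will use the main theorem of \cite{PW14}.

\begin{theorem}[Przytycki--Wise]\label{thm:pw}
The fundamental group of a connected, properly embedded, $\pi_1$--injective surface in a compact connected 3--manifold is separable in the fundamental group of the 3--manifold.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:multi}}

We write $K=\Ker(\psi)$. Conditions (3) and (5) are equivalent by Theorem~\ref{thm:groups}.

\smallskip
\emph{(3) is equivalent to (4).} Take a presentation of $\pi_1(N)$ with $q$ generators. Since the zeroth twisted homology is torsion, $\Delta^\alpha_{N,\psi}=0$ if and only if all minors of size $(q-1)|G|$ of the second boundary matrix vanish. The same holds for each nonzero $\phi$ which factors through $\psi$, and the matrix for $\phi$ is obtained from the matrix for $\psi$ by applying the corresponding map $\Z^k\to\Z$. An element of $\C[\Z^k]$ is zero if and only if all these specializations are zero, because some nonzero map $\Z^k\to\Z$ is injective on its support.

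\smallskip
\emph{(3) implies (1).} Suppose that $N$ is irreducible and $K$ is locally free. Then $N$ is aspherical, and every subgroup of $K$ is a direct limit of free groups and so has trivial second homology. By \eqref{eq:h2} no $\Delta^\alpha_{N,\psi}$ vanishes.

\smallskip
\emph{(1) implies (2).} We use a standard compression argument; compare Freedman--Freedman \cite{FF98}. Suppose that $N$ is irreducible, that $N_\psi$ contains no closed incompressible surface, and that $K$ is not locally free. The cover $N_\psi$ is irreducible by \cite{MSY82}. By Grushko's theorem $K$ has a nontrivial finitely generated subgroup $J$ which is freely indecomposable and not infinite cyclic. This subgroup is finitely presented by \cite{Sc73}. Hence the inclusion $J\to K$ factors, up to conjugation, through $\pi_1(C)$ for some compact connected 3--dimensional submanifold $C$ of the interior of $N_\psi$. Choose $C$ so that the sum of the squares of the genera of its boundary components is minimal.

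If all these components are spheres, then they bound balls. One of the balls contains $C$, since $N_\psi$ is not compact, and so $J$ is trivial. Thus some component of $\partial C$ has positive genus, and by assumption it is compressible. By the loop theorem and an innermost circle argument, $\partial C$ has a compressing disk whose interior misses $\partial C$. If the disk lies outside $C$, we attach it to $C$ as a 2--handle. If it lies inside, we cut $C$ along it; by Kurosh's theorem the copy of $J$ in $\pi_1(C)$ is conjugate into the group of one of the resulting components. Both cases contradict minimality.

\smallskip
\emph{(2) implies (3).} Suppose first that $N_\psi$ has a compact boundary component. Its translates are linearly independent in $H_2(N_\psi;\C)$, because $H_3(N_\psi,\partial N_\psi;\C)=0$. So by \eqref{eq:h2} we can take $\alpha$ to be trivial. From now on we assume that there is no such component.

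The cover $N_\psi$ contains a surface $\Sigma$ which is either a closed incompressible surface or a sphere which bounds no ball. (A reducing sphere of $N$ is nontrivial in $\pi_2(N)$, so its lifts bound no balls.) If $\Sigma$ does not separate $N_\psi$, then its dual class in $H^1(N_\psi;\C)$ is nonzero and has compact support. By Lemma~\ref{lem:compact} we can again take $\alpha$ to be trivial.

Suppose that $\Sigma$ separates. Since $k\geq2$, the manifold $N_\psi$ has one end. So $N_\psi=P\cup_\Sigma E$, where $P$ is compact, $\partial P=\Sigma$, and $E$ contains a translate of every compact set. As $\Sigma$ is $\pi_1$--injective, we have inclusions $\pi_1(\Sigma)\subset\pi_1(P)\subset\pi_1(N)$. The first one is proper. For a sphere this is the Poincar\'e conjecture, and otherwise it holds because $H_1(\partial P;\Q)\to H_1(P;\Q)$ is not injective.

The surface $\Sigma$ embeds in the finite cover $N_\psi/m\Z^k$ for large $m$. By Theorem~\ref{thm:pw}, or by residual finiteness if $\Sigma$ is a sphere, $\pi_1(\Sigma)$ is separable in a finite index subgroup of $\pi_1(N)$, and hence in $\pi_1(N)$. So there is an epimorphism $\alpha$ onto a finite group $G$ with $\alpha(\pi_1(\Sigma))\neq\alpha(\pi_1(P))$. These two subgroups have different invariants in $\C[G]$, and Lemma~\ref{lem:criterion} gives $\Delta^\alpha_{N,\psi}=0$. \qed

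\subsection{Proof of Theorem \ref{thm:example}}

We glue together two copies of a handlebody whose relative torsion has a unit coefficient at one end but not at the other. The unit coefficient prevents vanishing, and the other coefficient prevents fibering.

\smallskip
\emph{The construction.} In the torus $\R^2/\Z^2$ consider the curves $a=\{(s,0)\}$ and $b=\{(s,3s)\}$. They meet in three points $p_i=(i/3,0)$, $i\in\Z/3$, all of the same sign, and they cut the torus into three parallelograms. Let $T$ be a regular neighborhood of $a\cup b$. Let $\delta_i$ be its boundary curve in the parallelogram whose lower side runs from $p_i$ to $p_{i+1}$. Form $M$ from $T\times[-1,1]$ by attaching 2--handles along $a\times\{-1\}$ and $b\times\{1\}$. Its boundary consists of the annuli $\delta_i\times[-1,1]$ and two pairs of pants $R_-$ and $R_+$.

The manifold $M$ has a spine made of two disks, bounded by $a$ and $b$, which meet in $p_0,p_1,p_2$. So $M$ is a handlebody of genus two, and the Mayer--Vietoris sequence identifies $H_1(M;\Z)$ with the group of sums $\sum n_ip_i$ with $\sum n_i=0$. Going around the parallelograms we find, up to a common sign,
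\[[\delta_i]=p_i-2p_{i+1}+p_{i+2}.\]
These classes are primitive and pairwise linearly independent. In particular $R_\pm$ are incompressible in $M$, and their inclusions are rational homology equivalences. Let $u\in H^1(M;\Z)$ be the coefficient of $p_0$. Then $u(\delta_0)=u(\delta_1)=1$ and $u(\delta_2)=-2$.

For either sign, $M$ is obtained from a collar of $R_\pm$ by attaching one 1--handle and one 2--handle. The 2--handle passes three times over the 1--handle in the same direction, once for each $p_i$. So the chain complex of $(M,R_\pm)$ over $\Z[\pi_1(M)]$ has one generator in each of the degrees $2$ and $1$. Its boundary map is $g_0+g_1+g_2$, where $g_ig_j^{-1}$ represents $\pm(p_i-p_j)$. After multiplying by a group element we have
\begin{equation}\label{eq:g}
u(g_1)=u(g_2)=0,\qquad u(g_0)=\pm1.
\end{equation}

Let $D=M\cup M'$ be the double of $M$ along $R_+$. We extend $u$ to $D$ by the folding map $D\to M$. Put $R=R_-$ and let $R'\subset M'$ be its mirror image. Choose an orientation preserving diffeomorphism $f$ of $R$ which interchanges the boundary curves $\delta_0$ and $\delta_1$. Define $N$ by gluing $R$ to $R'$ using $f$ followed by the reflection. This manifold is orientable and its boundary consists of two tori.

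Let $\xi\in H^1(N;\Z)$ be dual to $R$. The $f$--invariant classes in $H^1(R;\Q)\cong H^1(D;\Q)$ are the multiples of $u$. By the Mayer--Vietoris sequence, $u$ extends to a class $\bar u\in H^1(N;\Z)$ and $b_1(N)=2$. The map $\psi=(\xi,\bar u)\colon\pi_1(N)\to\Z^2$ is onto, so it is the maximal free abelian quotient.

\smallskip
\emph{No polynomial vanishes.} Let $\rho\colon\pi_1(N)\to\GL(W)$ be a representation with finite image, and let $x$ and $y$ be the variables corresponding to $\xi$ and $\bar u$. By \eqref{eq:g} the boundary map of $(M,R_\pm)$ with coefficients in $W\otimes\C(y)$ has the form
\[y^{\pm1}\rho(g_0)+\rho(g_1)+\rho(g_2).\]
Its determinant is nonzero, since $\rho(g_0)$ is invertible. The same holds for $M'$. Hence the inclusions of $R$ and $R'$ into $D$ induce isomorphisms on homology with these coefficients. Identifying $R$ with $R'$ by the gluing, call them $i$ and $i'$. In the Mayer--Vietoris sequence of $N$ with coefficients in $W\otimes\C(x,y)$, the map $H_*(R)\to H_*(D)$ is $i-x^{\pm1}i'$, which is invertible. So $H_*(N;W\otimes\C(x,y))=0$ and $\Delta^\rho_{N,\psi}\neq0$.

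\smallskip
\emph{The manifold does not fiber.} Suppose that it does. Fibered classes fill out open cones \cite{Th86}, so there is a fibered class $\phi=p\xi+q\bar u$ with $q\neq0$. By \eqref{eq:g}, for one of the values $\lambda\in\{-2,-\frac12\}$ the character $g\mapsto\lambda^{u(g)}$ kills the boundary map of $(M,R_+)$. Choose $s\in\C$ with $s^q=\lambda$, and let $\C_s$ be the local system on $N$ given by $g\mapsto s^{\phi(g)}$. Then
\[H_2(D,M';\C_s)\cong H_2(M,R_+;\C_s)\neq0.\]
The folding map retracts $D$ onto $M'$ compatibly with the coefficients, so $H_2(D;\C_s)\neq0$. This group injects into $H_2(N;\C_s)$ because $H_2(R;\C_s)=0$. The Wang sequence of the fibration now shows that $s^{\pm1}$ is an eigenvalue of the monodromy acting on the homology of the fiber. So $s$ is an algebraic unit. This contradicts $s^q=\lambda$.

\smallskip
\emph{The manifold is hyperbolic.} As a union of two handlebodies along incompressible surfaces, $N$ is irreducible and Haken. If $N$ were Seifert fibered, then the incompressible pair of pants $R$ would be horizontal. Being nonseparating, it would be the fiber of a fibration over $S^1$, which we have excluded.

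Let $\Sigma\subset N$ be an incompressible torus. It does not lie in a handlebody, so after an isotopy $R\cup R_+$ cuts it into annuli along curves which are essential in both surfaces. An essential curve in a pair of pants is boundary parallel, so we can homotope these curves into $\partial R\cup\partial R_+$. Each annulus then becomes a homotopy, in a copy of $M$, between some $\delta_i^{\pm1}$ and $\delta_j^{\pm1}$. Their homology classes force $i=j$. Since $[\delta_i]$ is primitive, $\delta_i$ generates its own centralizer in the free group $\pi_1(M)$. As $M$ is aspherical, the annulus is homotopic relative to its boundary into $\delta_i\times[-1,1]$. Thus $\Sigma$ is homotopic into $\partial N$, and hence it is boundary parallel \cite{Wa68}. By Thurston's hyperbolization theorem for Haken manifolds \cite{Th82}, the interior of $N$ has a complete hyperbolic metric of finite volume. \qed

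\end{document}
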